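# Lifetime of the Operational Phase in Sparse Networks of Functionally Correlated Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time to collective breakdown is studied for the Kühn–Neu model of operational risk on a fixed directed random network of finite connectivity, with arbitrarily heterogeneous thresholds and non-negative couplings. A one-dimensional map is proved to locate the limit of metastability exactly. Beyond this limit the network collapses in a bounded number of steps. Everywhere before it, the logarithm of the lifetime is of order $\min\{N,1/\rho\}$, where $N$ is the number of processes and $\rho\ll1$ is the correlation due to a common risk factor. For a bistable network with $1/N\ll\rho\ll1$ the exponent is obtained exactly. The persistence theorem holds for all monotone stochastic update rules, and requires neither detailed balance, duality nor weak noise.

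## I. Introduction

Banks hold capital against operational risk, that is, against losses caused by failures of people, systems and internal processes. Such failures are not independent. Processes supply one another with data and resources, so a process that goes down endangers those that rely on it.

Kühn and Neu [1] turned this observation into a dynamical model akin to a lattice gas. From simulations and a mean-field approximation they concluded that a functioning network may be only metastable, and may collapse without warning.

A capital calculation needs to know for which parameters the functioning state is long-lived, and how long it lasts. Ref. [1] answers the first question approximately and leaves the second open. Its analysis also drops the common risk factor, which was expected to affect only details.

The present paper treats both questions rigorously for networks in which each process has finitely many randomly chosen suppliers. The difficulty is that the wiring is frozen. Over exponentially long times the dynamics visits many atypical configurations, and a small droplet of failures in a weak part of the network might trigger a collapse that averaged equations miss. We show that this does not happen, right up to the spinodal. We also show that a common factor changes the scaling of the lifetime.

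Sect. II relates the breakdown time to Value-at-Risk, and Sect. III reviews earlier results. Sect. IV contains the model, the theorems and their proofs. Sect. V discusses consequences and limitations.

## II. Breakdown Time and Value-at-Risk

Let $\bar n(t)$ be the fraction of processes that are down at time $t$. For a fixed level $0<a<1$, the breakdown time is
$$\tau=\min\{t:\bar n(t)>a\}.$$

Value-at-Risk is read off from the $q$-quantile of the loss $\mathcal L$ accumulated over a horizon $T$. If $\mathcal L^\circ$ is the part of this loss incurred before breakdown, then
$$0\le {\rm Prob}(\mathcal L>x)-{\rm Prob}(\mathcal L^\circ>x)\le{\rm Prob}(\tau\le T). \tag{1}$$
When ${\rm Prob}(\tau\le T)\ll1-q$, ignoring breakdown barely changes the confidence level. When ${\rm Prob}(\tau\le T)>1-q$, the quantile is at least the minimal cost of a breakdown. The quantity to be estimated is therefore ${\rm Prob}(\tau\le T)$.

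## III. Existing Results on Network Stability

The model of [1] was developed for loss measurement in [2,3]. Its most complete analysis is that of Anand and Kühn [4], who used generating functionals to obtain phase diagrams when both $N$ and the connectivity are infinite. They note that lifetimes diverge with $N$, but this limit does not give the rate.

For finite connectivity and one-way links, a closed recursion for the density is known from Boolean and neural networks [5,6]. Rossi, Como and Fagnani justified it for threshold dynamics by approximating the network locally by a tree [7]. Arguments of that kind reach times of order $\ln N$ at best. Exponentially long times have been treated for mean-field interactions, see e.g. [8].

The closest results on a frozen sparse network concern the threshold-one contact process on a directed random graph. Chatterjee and Durrett [9] proved exponentially long survival in part of the supercritical region. Mountford and Valesin [10] reached the exact threshold, and Chatterjee [11] considered general degree distributions. These works exploit a dual branching process, which is available because a single active input suffices. The cooperative rules that produce a first-order transition have no such simple dual.

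For cooperative rules, exponential persistence has been proved on undirected random graphs when the noise is sufficiently weak. This was done for the threshold-$\theta$ contact process with $\theta\ge2$ [12,13], and for a class that includes noisy majority dynamics [14]. These results do not reach the spinodal.

Theorem 1 below extends the exact-threshold result of [10] from one rule to arbitrary heterogeneous monotone rules. Its starting point is the first-moment count of fixed points and cycles of Boolean networks [15,16], which is related to the entropy inequalities of [17]. The new steps are to apply this count to whole trajectories of rounded failure probabilities, and to deduce a restoring property from it by monotonicity.

## IV. Functional Correlations at Finite Connectivity

### A. Dynamics

Process $i=1,\dots,N$ is running ($n_i=0$) or down ($n_i=1$). It has an average support $\vartheta_i$, a number $z_i$ of suppliers, and couplings $w_{i1},\dots,w_{iz_i}\ge0$. These *marks* are independent and identically distributed across processes. Their law does not depend on $N$, and is arbitrary apart from $\mathbb E z_i^2<\infty$.

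The suppliers $j(i,\ell)$ are drawn independently and uniformly from $\{1,\dots,N\}$, and then remain fixed. Starting from $n(0)=0$, the dynamics of [1] reads
$$n_i(t+1)=\Theta\Big(-\vartheta_i+\sum_{\ell=1}^{z_i}w_{i\ell}\,n_{j(i,\ell)}(t)+y(t)-\xi_i(t)\Big). \tag{2}$$
Here $\Theta$ is the step function. The idiosyncratic noises $\xi_i(t)\sim\mathcal N(0,1)$ and the common *strains* $y(t)\sim\mathcal N(0,\sigma^2)$ are all independent. Support is measured in units of the idiosyncratic noise, so $\sigma^2=\rho/(1-\rho)$. We also consider prescribed strains.

The dynamics is *monotone*: for given noises, more strain or more initial failures can only produce more failures.

Given the states $x_\ell$ of its suppliers and the strain $y$, process $i$ fails with probability
$$f_i(x;y)=\Phi\Big(-\vartheta_i+\sum_\ell w_{i\ell}x_\ell+y\Big), \tag{3}$$
where $\Phi$ is the normal distribution function. Extend $f_i$ *multilinearly* from $\{0,1\}^{z_i}$ to $[0,1]^{z_i}$. The extension is the failure probability when the suppliers are down independently with probabilities $x_\ell$. Define
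$$F(u,y)=\mathbb E\,f_i(u,\dots,u;y). \tag{4}$$
By dominated convergence, $F$ is $C^1$, with $0\le\partial_uF\le\mathbb Ez_i$ and $0<\partial_yF<1$. It tends to $0$ and $1$ as $y\to\mp\infty$.

Hence $F(u,H(u))=u$ defines a $C^1$ function $H$ on $(0,1)$, with $H(0^+)=-\infty$. We have $F(u,y)<u$ exactly when $y<H(u)$. The *stability margin* is
$$h_c=\max_{0<u\le a}H(u). \tag{5}$$

Throughout, "w.h.p." means with probability tending to one over the choice of the network as $N\to\infty$. The symbols ${\rm Prob}$ and $\langle\cdot\rangle$ refer to the dynamics on a given network. Constants never depend on $N$.

### B. Key Features

For a constant strain $h$, write $F(u)=F(u,h)$ and let $F^t$ be its $t$-th iterate. Call $F$ *regular* if there are $u_*<b$ with
$$F(u)>u\ \text{ on }[0,u_*),\qquad F(u)<u\ \text{ on }(u_*,b]. \tag{6}$$
In that case $F^t(0)$ increases to $u_*$.

**Theorem 1 (persistence).** *Let the strain be constant and $F$ regular. For every $\delta>0$ there are $c,\beta>0$ such that w.h.p., for all $T\ge1$,*
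$${\rm Prob}\Big(\max_{t\le T}|\bar n(t)-F^t(0)|>\delta\Big)\le Te^{-cN}. \tag{7}$$
*This remains true if an adversary who knows the network and the history switches off up to $\beta N$ processes in every step. It also remains true if (3) is replaced by any i.i.d. non-decreasing rules $f_i:\{0,1\}^{z_i}\to[0,1]$.*

Exchanging $0$ and $1$ gives the same statement for the collapsed phase. Coexistence of two stable fixed points thus implies exponential lifetimes for both phases. The adversary is a worst-case version of the stress tests of [1].

**Theorem 2 (limit of metastability).**

*(i) If $0<h<h_c$, there are $c,C,h'>0$ such that w.h.p., for all $\sigma\ge0$ and $T\ge1$,*
$${\rm Prob}(\tau\le T)\le T\big[e^{-cN}+\Phi(-h/\sigma)\big],\qquad \langle\tau\rangle\le\min\Big\{e^{CN},\frac{2}{\Phi(-h'/\sigma)}\Big\}. \tag{8}$$
*In particular, for small $\sigma$, $\ln\langle\tau\rangle$ lies between two positive multiples of $\min\{N,\sigma^{-2}\}$.*

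*(ii) If $h_c<0$, there is a constant $t_0$ such that ${\rm Prob}(\tau\le t_0)\to1$ in probability as $N\to\infty$ and $\sigma\to0$.*

The exponent can be identified when the common factor dominates. Assign to a strain sequence the cost $\frac12\sum_ty_t^2$, and let
$$V=\inf\Big\{\tfrac12\sum_{t<\ell}y_t^2:\ \ell\ge1,\ u_0=0,\ u_{t+1}=F(u_t,y_t),\ u_\ell>a\Big\}. \tag{9}$$
If $h_c>0$, some strain must exceed $h_c$, so $V\ge h_c^2/2$.

**Theorem 3 (exact exponent).** *Assume the bistable situation: there are $0<u_s<v<a$ with $H>0$ on $(u_s,v)$, $H<0$ on $(0,u_s)\cup(v,a]$, and $H'(u_s)>0$. For every $0<\eta<V$ there are $c,\sigma_0,T_0>0$ such that w.h.p., for all $0<\sigma\le\sigma_0$ and $T\ge T_0$,*
$$\tfrac12\min\big\{1,Te^{-(V+\eta)/\sigma^2}\big\}\le{\rm Prob}(\tau\le T)\le T\big[e^{-cN}+e^{-(V-\eta)/\sigma^2}\big]. \tag{10}$$
*Consequently $\rho\ln\langle\tau\rangle\to V$ in probability whenever $\rho\to0$ and $N\rho\to\infty$.*

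### C. Counting Self-Consistent States

For a vector $\lambda$ indexed by processes, let $\lambda_{\partial i}=(\lambda_{j(i,1)},\dots,\lambda_{j(i,z_i)})$. A bar denotes the average over processes.

**Lemma 1.** *Fix the marks, a finite set $\mathcal A$, and maps $g_i:\mathcal A^{z_i}\to\mathcal A$ and $\varphi_i:\mathcal A^{z_i}\to[0,1]$. Consider the event that some $\lambda\in\mathcal A^N$, with empirical distribution $\mu$, satisfies $\lambda_i=g_i(\lambda_{\partial i})$ for all $i$ and*
$$\Big|\frac1N\sum_i\Big[\varphi_i(\lambda_{\partial i})-\int\varphi_i\,d\mu^{\otimes z_i}\Big]\Big|>\gamma. \tag{11}$$
*Its probability over the wiring is at most $2(N+1)^{|\mathcal A|}e^{-2\gamma^2N}$.*

*Proof.* Take a union bound over the table $\zeta=(\zeta_{i\ell})$ of labels seen by the processes. The table determines $\lambda_i=g_i(\zeta_i)$, and hence $\mu$ and the left side of (11). The wiring satisfies $\lambda_{j(i,\ell)}=\zeta_{i\ell}$ for all $i,\ell$ with probability $\prod_{i,\ell}\mu(\zeta_{i\ell})$.

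Group the tables by $\mu$, which takes at most $(N+1)^{|\mathcal A|}$ values. Within each group, drop the constraint that $\zeta$ reproduces $\mu$. The sum that remains is the probability of (11) when the entries of $\zeta$ are drawn independently from $\mu$. Hoeffding's inequality [18] bounds it by $2e^{-2\gamma^2N}$. ∎

The alphabet enters only the polynomial prefactor. A label may therefore be an arbitrarily long trajectory, at no cost in the exponent.

We apply this to the monotone map on failure probabilities $m\in[0,1]^N$ given by
$$(\Psi_ym)_i=f_i(m_{\partial i};y).$$
Write $\Psi=\Psi_h$. For a strain sequence $\mathbf y=(y_0,\dots,y_{L-1})$, write $\Psi^t_{\mathbf y}=\Psi_{y_{t-1}}\cdots\Psi_{y_0}$. For an integer $Q$ and a set $S$ of processes, define two rounded maps:
$$(Um)_i=\frac{\lceil Q(\Psi m)_i\rceil}{Q},\qquad 
(P_{S,y}m)_i=\begin{cases}1,&i\in S,\\ \min\Big\{1,\dfrac{\lceil Q(\Psi_ym)_i\rceil+1}{Q}\Big\},&i\notin S.\end{cases}$$
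Both are monotone and take values on the grid $\{0,1/Q,\dots,1\}$. They satisfy $\Psi\le U\le P_{S,h}$ and $\Psi_y\le P_{S,y}$.

**Lemma 2.** *Let $0<\gamma\le1$ and $Q\ge8/\gamma$. There is $\alpha>0$, depending only on $\gamma$ and $Q$, such that the following hold w.h.p. for any fixed $\mathbf y$ of any fixed length $L$.*

*(a) For every $S$ with $|S|\le\alpha N$, the orbit $M(0)=0$, $M(t+1)=P_{S,y_t}M(t)$ obeys $\bar M(t+1)\le F(\bar M(t),y_t)+\gamma$ for $t<L$.*

*(b) Every grid-valued $M$ that differs from $UM$ at no more than $\alpha N$ processes obeys $\bar M\le F(\bar M)+\gamma$.*

*(c) For $t\le L$, $\overline{\Psi_{\mathbf y}^t0}$ is within $\gamma$ of the orbit $u_0=0$, $u_{t+1}=F(u_t,y_t)$.*

*Proof.* Let $F_N(u,y)=N^{-1}\sum_if_i(u,\dots,u;y)$. For each $y$, the law of large numbers gives $F_N\to F$ in probability. The convergence is uniform in $u$, because $F_N$ is monotone and $F$ is continuous.

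Choose $\alpha\le\gamma/4$ with $s(\alpha)+\alpha\ln(Q+1)<\gamma^2/8$, where $s$ is the binary entropy in natural units. There are at most $e^{s(\alpha)N}$ sets of size at most $\alpha N$.

(a) Fix $S$ and $t$, and use the labels $\lambda_i=(M_i(0),\dots,M_i(L))$. Each label is a function $g_i$ of the suppliers' labels, and $g_i$ does not depend on the wiring. Let $\varphi_i$ be $f_i(\cdot\,;y_t)$ evaluated on the time-$t$ entries. By multilinearity, the left side of (11) equals
$$\big|\overline{\Psi_{y_t}M(t)}-F_N(\bar M(t),y_t)\big|.$$
By Lemma 1 and a union bound, w.h.p. this is at most $\gamma/4$ for all $S$ and $t$. Rounding, the set $S$, and the replacement of $F_N$ by $F$ each add at most $\gamma/4$.

(b) Fix the exceptional set and the values of $M$ on it. There are at most $e^{s(\alpha)N}(Q+1)^{\alpha N}$ choices. Use the labels $\lambda_i=M_i$, with $g_i$ constant on the exceptional set and given by $U$ elsewhere. Then argue as in (a).

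(c) Part (a) with $S=\emptyset$ gives an upper envelope for $\Psi^t_{\mathbf y}0$. Rounding down instead gives a lower envelope that obeys the reverse inequality, with $-\gamma$. Apply both with a sufficiently small tolerance, and use the continuity of $F$. ∎

### D. Stability of the Operational State

Assume (6), and put $\delta_0=b-u_*$. To each $0<\delta\le\delta_0$ attach the following constants:

- $\gamma_\delta=u_*+\delta-F(u_*+\delta)$, which lies in $(0,\delta]$;
- $Q=\lceil8/\gamma_\delta\rceil$, and $\alpha$ from Lemma 2 for $\gamma_\delta$ and $Q$;
- $\varepsilon_\delta=\min\{\delta,\alpha/(2Q)\}$;
- $k_\delta\ge1$ with $F^{k_\delta}(0)>u_*-\varepsilon_\delta$.

Call $m\in[0,1]^N$ *$\delta$-close* if $m\ge\Psi^{k_\delta}0$ and $\bar m\le u_*+\varepsilon_\delta$. Write $\varepsilon_0,k_0$ for the constants attached to $\delta_0$.

**Lemma 3 (confinement).** *For any fixed $\mathbf y$ of length $L$, w.h.p. every $\delta$-close $m$ satisfies $\overline{\Psi^t_{\mathbf y}m}\le u_t$ for $t\le L$, where*
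$$u_0=u_*+\delta,\qquad u_{t+1}=\min\{1,F(u_t,y_t)+\gamma_\delta\}. \tag{12}$$
*For $y_t\equiv h$ this bound is $u_t\equiv u_*+\delta$.*

*Proof.* Put $k=k_\delta$. By Lemma 2(c), w.h.p. $\overline{\Psi^k0}\ge u_*-\varepsilon_\delta$. The non-negative vector $m-\Psi^k0$ then has mean at most $2\varepsilon_\delta$. Hence
$$S=\{i:m_i>(\Psi^k0)_i+1/Q\}$$
has at most $\alpha N$ elements.

Let $P=P_{S,h}$. The vector $P^k0$ equals $1$ on $S$, and is at least $\min\{1,\Psi^k0+1/Q\}$ elsewhere. Together with Lemma 2(a) and the identity $F(u_*+\delta)+\gamma_\delta=u_*+\delta$, this gives
$$m\le P^k0,\qquad \overline{P^t0}\le u_*+\delta\quad\text{up to any fixed time }t. \tag{13}$$
Now apply Lemma 2(a) to $k$ steps of strain $h$ followed by $\mathbf y$, and use monotonicity. ∎

Confinement cannot be iterated by itself, since it turns an error $\varepsilon_\delta$ into the larger error $\delta$. The next lemma shows that the error in fact decays.

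**Lemma 4 (return).** *For every $0<\delta\le\delta_0$ there is $K$ such that, for each fixed $s\ge K$, w.h.p. every $\delta_0$-close $m$ satisfies $\overline{\Psi^sm}\le u_*+\delta$.*

*Proof.* Take $P$, with grid size $Q$, from (13) at level $\delta_0$. Let
$$g=\min\{u-F(u):u_*+\varepsilon_\delta\le u\le b\}>0.$$
Define $U$ on a finer grid $Q'\ge16/g$, with $Q'$ a multiple of $Q$, so that $\Psi\le U\le P$ still holds. Let $\alpha'$ be given by Lemma 2 for $g/2$ and $Q'$. Fix an integer $J\ge3Q'/\alpha'$, and put $t_1=\max\{k_0,k_\delta\}$.

Consider $A(r,t)=U^rP^t0$. Since $P^t0$ increases with $t$ and $U\le P$,
$$A(r,t)\le A(r,t+1),\qquad A(r+1,t)\le A(r,t+1).$$
Comparing both vectors with their common upper bound gives
$$\overline{|A(r+1,t)-A(r,t)|}\le2\big[\bar A(r,t+1)-\bar A(r,t)\big]+\big[\bar A(r,t)-\bar A(r+1,t)\big].$$
Sum over $0\le r<J$ and $t_1\le t<t_1+J$. The first bracket telescopes in $t$ and the second in $r$, so the total is at most $3J$.

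For some pair $(r,t)$, therefore, $A=A(r,t)$ satisfies $\overline{|UA-A|}\le3/J$. Both vectors lie on the fine grid, so they differ at no more than $3Q'N/J\le\alpha'N$ processes. Lemma 2(b) gives $\bar A-F(\bar A)\le g/2$. Also $A\le P^{r+t}0$, so $\bar A\le b$ by (13). The definition of $g$ now forces $\bar A<u_*+\varepsilon_\delta$.

From $\Psi^{k_0}0\le m\le P^{k_0}0$ we obtain
$$\Psi^{k_\delta}0\le\Psi^{r+t}0\le\Psi^{r+t-k_0}m\le A.$$
Thus $\Psi^{r+t-k_0}m$ is $\delta$-close, and Lemma 3 covers the remaining steps. One may take $K=t_1+2J$. ∎

It remains to pass from probabilities to the actual configurations.

**Lemma 5 (fluctuations).** *Fix $\mathbf y$ of length $L$ and $\gamma>0$. There are $c,\beta>0$ such that the following holds w.h.p. From every initial configuration $x$, with probability at least $1-e^{-cN}$, the dynamics driven by $\mathbf y$ satisfies*
$$\big|\overline{\Psi^rn(t)}-\overline{\Psi^r\Psi_{\mathbf y}^tx}\big|\le\gamma\qquad(0\le r,t\le L). \tag{14}$$
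*This holds even if up to $\beta N$ processes are switched off in each step.*

*Proof.* Distances and degrees $d_i$ refer to the undirected version of the network.

W.h.p. $\sum_id_i^2\le C_1N$ for a constant $C_1$. For the $z_i$ this is the law of large numbers. For the numbers of clients, count the pairs of links that share a supplier. This count is a sum of pairwise independent indicators with total mean $O(N)$, so Chebyshev's inequality applies.

By Cauchy–Schwarz, a set of density $\epsilon$ then has at most $\sqrt{C_1\epsilon}\,N$ neighbours. Iterating, sets of small density have neighbourhoods of small density for any fixed radius, uniformly over the set.

Call $i$ *tame* if two conditions hold. Its tree of suppliers, unfolded to depth $2L$, contains no process twice. No process within distance $4L$ of $i$ has degree above $D$.

Until its first repetition, the supplier tree is a Galton–Watson tree, which is finite to any fixed depth. A repetition therefore has probability $o(1)$, and by Markov's inequality affects $o(N)$ processes w.h.p. Degrees above $D$ have density at most $C_1/D^2$. So for a large constant $D$, w.h.p. all but $\gamma N/3$ processes are tame.

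For tame $i$, disjoint branches of the tree use independent noises. By multilinearity, $(\Psi^rn(t))_i$ has mean exactly $(\Psi^r\Psi^t_{\mathbf y}x)_i$. It depends only on noises within distance $2L$ of $i$.

As in [19], colour the tame processes greedily with $\chi=D^{4L+1}$ colours, so that processes of equal colour are more than $4L$ apart. Variables of one colour are independent. By Hoeffding's inequality, their sum deviates from its mean by more than $\gamma N/(3\chi)$ with probability at most $2e^{-2\gamma^2N/(9\chi^2)}$. A union bound over colours, $r$ and $t$ proves (14) with tolerance $2\gamma/3$ when there is no adversary.

For the same noises, an adversary changes $(\Psi^rn(t))_i$ only within distance $2L$ of the at most $\beta LN$ attacked processes. For small $\beta$ this adds at most $\gamma/3$. ∎

### E. Lifetime and Limit of Metastability

Define the set of configurations
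$$\mathcal G_\delta=\{x\in\{0,1\}^N:\ \overline{\Psi^rx}\le u_*+\varepsilon_\delta\ \text{ for }0\le r\le k_\delta\}.$$
If $x\in\mathcal G_\delta$, then $\Psi^{k_\delta}x$ is $\delta$-close, because $x\ge0$. By Lemma 2(c), w.h.p. $0\in\mathcal G_\delta$.

*Proof of Theorem 1.* Decrease $b$ so that $\delta_0\le\delta/4$. Take $K$ from Lemma 4 for accuracy $\varepsilon_0/2$, and put $L=k_0+K$. By Lemmas 3 and 4, w.h.p. every $x\in\mathcal G_{\delta_0}$ satisfies
$$\overline{\Psi^tx}\le b\quad(t\le L),\qquad \overline{\Psi^{L+r}x}\le u_*+\varepsilon_0/2\quad(r\le k_0).$$

Apply Lemma 5 with $\gamma=\varepsilon_0/2$. From any $x\in\mathcal G_{\delta_0}$, with probability at least $1-e^{-cN}$, the density stays at most $u_*+\delta/2$ for $L$ steps and $n(L)$ is again in $\mathcal G_{\delta_0}$.

Only finitely many properties of the network have been used, and they hold for all $x$ at once. The estimate can therefore be repeated indefinitely on the same network. It gives $\bar n(t)\le u_*+\delta/2$ for all $t\le T$, except with probability at most $Te^{-cN}$.

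Now choose $t_2$ with $F^{t_2}(0)\ge u_*-\delta/2$. Times $t\le t_2$ are covered directly by Lemmas 2(c) and 5. For $t>t_2$, $n(t)$ dominates the undisturbed dynamics restarted from $0$ at time $t-t_2$. By the same lemmas, that dynamics has density at least $u_*-\delta$, except with exponentially small probability. A union bound gives (7), after decreasing $c$.

The argument used only that the $f_i$ are monotone with values in $[0,1]$. For general rules, let process $i$ fail when an independent uniform variable falls below $f_i$. ∎

As an example, let each process have $r$ suppliers and run with probability $\lambda$ if at least $\theta$ of them run, and be down otherwise. Then $F(u)=1-\lambda B(1-u)$, where $B(s)$ is the probability that a ${\rm Bin}(r,s)$ variable is at least $\theta$. Put $\lambda_c=\inf_{0<s\le1}s/B(s)$.

Since $B$ is a polynomial, $F$ is regular for all but finitely many $\lambda\in(\lambda_c,1)$. By monotonicity in $\lambda$, activity survives for an exponentially long time whenever $\lambda>\lambda_c$. For $\theta=1$ this is the threshold $\lambda r>1$ of [10].

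*Proof of Theorem 2.* (i) By Sard's theorem, the critical values of the $C^1$ function $H$ have measure zero. Choose a non-critical value $h_1\in(h,h_c)$. At the first solution $u_*$ of $H(u)=h_1$ we have $u_*<a$ and $H'(u_*)>0$. Hence $F(\cdot,h_1)$ is regular.

Except with probability at most $T\Phi(-h/\sigma)$, all strains before time $T$ are at most $h_1$. The dynamics is then dominated by that at constant strain $h_1$. Theorem 1 with $\delta=a-u_*$ gives the first bound in (8).

For the second bound, we estimate the probability of breakdown in one step from an arbitrary state. Choose $\vartheta^\circ$ such that w.h.p. more than $aN$ processes have $\vartheta_i\le\vartheta^\circ$. These all fail at once with probability at least $\frac12\Phi(-\vartheta^\circ)^N$.

Also choose $h'>0$ with $F(0,h')>a$. For large $N$, a strain $y\ge h'$ causes breakdown with probability at least $1/2$. Each of these two estimates bounds $\tau$ by a geometric waiting time, which proves (8).

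(ii) Choose $h_c<h<0$. Then $F(u,h)>u$ on $[0,a]$, so the orbit of $0$ exceeds $a$ after some number $t_0$ of steps. As $\sigma\to0$, the first $t_0$ strains all exceed $h$ with probability tending to one. Lemmas 2(c) and 5, which do not require (6), finish the proof. ∎

### F. Breakdown Driven by the Common Factor

For the scalar recursion, (9) is the usual Freidlin–Wentzell action [20,21]. We must show that the frozen network offers no cheaper route to breakdown.

*Proof of Theorem 3.* For the lower bound, choose a sequence in (9) of length $\ell$ and cost at most $V+\eta/2$. The actual strains exceed it term by term with probability at least $e^{-(V+\eta/2+o(1))/\sigma^2}$ as $\sigma\to0$. By monotonicity and Lemmas 2(c) and 5, breakdown then follows from any initial state with probability at least $1/2$. Using $\lfloor T/\ell\rfloor$ successive blocks gives the left side of (10).

For the upper bound, put $V'=V-\eta/2$.

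*Step 1: small errors do not lower the barrier.* We claim that there is $\kappa>0$ such that every sequence in $[0,1]$, of any length, with
$$u_0\le u_s+\kappa,\qquad u_{t+1}\le F(u_t,y_t)+\kappa,\qquad\tfrac12\sum_ty_t^2\le V' \tag{15}$$
stays at or below $v-\kappa$.

Choose $y^\circ>0$ with $V'+(y^\circ)^2<V$. Then choose $0<d<(v-u_s)/3$ with $F(u_s,y^\circ)>u_s+d$ and $F(v-2d,y^\circ)>v$. By compactness there are $y_d,g>0$ such that $F(u,y)\le u-2g$ for $u\in[u_s+d,v-d]$ and $y\le y_d$.

Let $\kappa\le\min\{d,g\}$, and suppose that a sequence (15) exceeds $v-d$. Consider the stretch that ends when this first happens and begins at the last preceding visit to $[0,u_s+d]$. At most $2V'/y_d^2$ of its steps have $y_t>y_d$. Every other step, apart from the first, lowers $u_t$ by at least $g$. The length of the stretch is therefore bounded independently of $\kappa$.

Since $F$ is Lipschitz in $u$, for small $\kappa$ the exact orbit from $u_s+d$ with the same strains ends above $v-2d$. Now start at $0$, wait at zero strain until close to $u_s$, and apply $y^\circ$. Then apply the strains of the stretch, apply $y^\circ$ again, and wait until the orbit passes $a$. The total cost is less than $V$, a contradiction.

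*Step 2: discretizing the strain.* Since $H'(u_s)>0$, we can choose $0<h\le\kappa/2$ such that $F(\cdot,h)$ is regular with $u_*\le u_s+\kappa/2$ and $b=v-\kappa$. Replace each strain $y$ by
$$\hat y=h\max\{1,\lceil y/h\rceil\}.$$
Then $y\le\hat y\le y^++h$, where $y^+=\max\{y,0\}$, so the replacement can only hasten breakdown. Call a step *quiet* if $\hat y=h$.

Let $g_0>0$ be the minimum of $u-F(u,h)$ on $[u_*+\varepsilon_0,b]$. Put $\delta_1=\frac12\min\{\kappa,g_0\}$, and let $\varepsilon_1,k_1$ be its constants. Call a time a *renewal* if the configuration lies in $\mathcal G_{\delta_1}$ and the next $k_1$ steps are quiet.

Take $K$ from Lemma 4 for accuracy $\varepsilon_1/2$, and set
$$K_1=\max\{k_0,\lceil2/g_0\rceil\},\quad R=K_1+K+k_1,\quad L=k_1+\big(\lfloor2V'/h^2\rfloor+1\big)R.$$

*Step 3: one renewal leads to another.* Start at a renewal in configuration $x$, and suppose that the next $L$ original strains have cost at most $V'$. Only finitely many discretized sequences can occur, so w.h.p. the lemmas hold for all of them.

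After the first $k_1$ steps the vector $\Psi^{k_1}x$ is $\delta_1$-close, and Lemma 3 bounds its subsequent means by the sequence (12). This sequence satisfies (15) with the strains $y_t^+$, because $\partial_yF<1$ and $h+\gamma_{\delta_1}\le\kappa$. By Step 1 it stays at or below $b$.

At most $2V'/h^2$ steps are not quiet, so the rest of the window contains $R$ consecutive quiet steps. A quiet step lowers $u_t$ by at least $g_0/2$ if $u_t\ge u_*+\varepsilon_0$, and otherwise keeps it below that level. After $K_1$ quiet steps the evolved vector is therefore $\delta_0$-close.

After $K$ more quiet steps, Lemma 4 shows that this vector and its next $k_1$ iterates under $\Psi$ have mean at most $u_*+\varepsilon_1/2$. Apply Lemma 5 with tolerance $\min\{\varepsilon_1/2,a-b\}$. With probability at least $1-e^{-cN}$, this time is again a renewal and no breakdown has occurred.

*Step 4: iteration.* Prepend $k_1$ steps of zero strain, started from $0$. This makes the initial time a renewal and can only hasten breakdown. Condition on all strains and iterate Step 3. A union bound over the windows of length $L$ gives
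$${\rm Prob}(\tau\le T)\le(T+k_1)\Big[e^{-cN}+{\rm Prob}\big(\chi^2_L>2V'/\sigma^2\big)\Big],$$
where $\chi_L^2$ is chi-squared with $L$ degrees of freedom. Since $L$ is fixed, the last probability is $e^{-(V'+o(1))/\sigma^2}$. This proves the right side of (10), after decreasing $c$.

If $N\sigma^2\to\infty$, the term $e^{-cN}$ is negligible. The right side of (10) then bounds $\langle\tau\rangle$ from below, and the block argument at the start of the proof bounds it from above. Since $\eta$ is arbitrary and $\sigma^2/\rho\to1$, we obtain $\rho\ln\langle\tau\rangle\to V$. ∎

### G. Comparison with the Mean-Field Solution

The model is calibrated by the probabilities $p_i=\Phi(-\vartheta_i)$ and $p_{i\ell}=\Phi(w_{i\ell}-\vartheta_i)$. Put $p=\mathbb Ep_i$, $R_1=\mathbb E\sum_\ell p_{i\ell}$ and $R_2=\mathbb Ez_i(z_i-1)$. Separating the cases of zero, one and several failed suppliers gives
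$$F(u,0)\le p+R_1u+\tfrac12R_2u^2.$$
Evaluating this at $u=2p/(1-R_1)$ shows that $h_c>0$ whenever
$$R_1<1,\qquad 2pR_2<(1-R_1)^2,\qquad 2p\le a(1-R_1). \tag{16}$$

Now take a homogeneous network with $z\ge2$ suppliers per process, coupling $w$, and conditional failure probability $p_w=\Phi(w-\vartheta)$. The mean-field equation of [1] is $u=\Phi(-\vartheta+zwu)$. The exact map instead satisfies
$$F(u,0)-u=\sum_{k=0}^z\binom zku^k(1-u)^{z-k}\Big[\Phi(kw-\vartheta)-\frac kz\Big]. \tag{17}$$

The two disagree sharply for reliable processes. Let $p\to0$ at fixed $z$ and $p_w\in(0,1)$.

- If $zp_w<1$, then (16) holds and the network is metastable.
- If $zp_w>1$, all brackets in (17) with $k<z$ are eventually positive. The bracket with $k=z$ tends to zero, and its term is dominated on $(0,a]$ by the term with $k=1$. Hence $h_c<0$, and the network collapses in bounded time.

The true limit of metastability thus tends to $p_w=1/z$. In contrast, $\Phi(-\vartheta+2pzw)/p\to1$ because $p\vartheta w\to0$. The mean-field equation therefore has an operational solution below $2p$ for *every* $p_w<1$.

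The discrepancy already occurs at moderate parameters. For $z=4$, $\vartheta=2$ and $w=3/2$, mean-field theory predicts an operational state, since $\Phi(-2+0.6)\approx0.081<0.1$. But the first four brackets in (17) exceed $0.02$, and the last exceeds $-10^{-4}$. So $F(u,0)>u$ on $[0,0.99]$, and a large network with small $\rho$ loses more than 99% of its processes in bounded time.

## V. Conclusion

On directed random networks of finite connectivity, the metastability proposed by Kühn and Neu has been proved, with its exact boundary at $h_c=0$. In the regular case the density recursion, previously justified by tree approximations for short times, remains valid for exponentially long ones.

Two consequences matter for risk control. First, the mean-field equation can certify a network that in fact collapses. Stability should be assessed with the map (4), which is fixed by the same calibration data.

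Second, size protects against breakdown only until $N$ is of order $1/\rho$. For $1/N\ll\rho\ll1$ and to leading order, Theorem 3 shows that the breakdown probability exceeds the tolerance $1-q$ precisely when
$$\rho\,\ln\frac{T}{1-q}>V.$$
Setting $\rho=0$ can thus overestimate the lifetime by a factor exponential in $N$.

The results are asymptotic and give no numerical guarantee for a small network. The exact exponent is not determined when $N\rho$ stays bounded, nor is the behaviour at $h_c=0$. Negative couplings, lattices and systematically reciprocal links are not covered.
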